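\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Outlier embeddings into HSTs from one auxiliary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chawla, Filtser, Sheridan and
Trachtenberg. If deleting $k$ points from a metric leaves a space that embeds
probabilistically into hierarchically separated trees (HSTs) with distortion
$c$, then in polynomial time one can delete $O(\frac{k}{\epsilon}\log k)$ points
and achieve distortion $(32+\epsilon)c$.

Most of the original proof goes into a bi-Lipschitz extension theorem, which it
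derives from a purpose-built random partition. We write the extension down as a
single formula in one random tree on at most $2k$ points, and no new partition
is needed. The formula lowers the contraction factor of the extension from $4$
to $2$. It also shows that $O(ck/\epsilon)$ outliers suffice.
\end{abstract}

\section{Introduction}

Every $n$-point metric embeds into a random hierarchically separated tree (HST)
with expected distortion $O(\log n)$, and some metrics require this much
\cite{Bar96,FRT04}. A particular metric may do far better, especially after a
few badly placed points, called \emph{outliers}, are set aside. A
$(k,c)$-outlier embedding discards at most $k$ points and has distortion $c$ on
the rest. Chawla, Filtser, Sheridan and Trachtenberg \cite{CFST26} proved the
following bicriteria approximation for finding such embeddings.
\textbf{This paper gives a simpler, self-contained proof of their theorem.}

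\begin{theorem}[Outlier embeddings into HSTs \cite{CFST26}]\label{thm:main}
There is a polynomial-time algorithm that, given a finite metric $(X,d)$, a
target distortion $c\ge1$ and $\epsilon>0$, computes a set $X'\subseteq X$ and
samples from a probabilistic embedding of $X'$ into HSTs with distortion at most
$(32+\epsilon)c$. If $(X,d)$ has a probabilistic $(k,c)$-outlier embedding into
HSTs, then $|X\setminus X'|=O(\frac1\epsilon k\log k)$.
\end{theorem}

The set $X'$ is computed deterministically. The algorithm is given neither $k$
nor the promised embedding.

\paragraph*{Technical contribution: an extension in closed form.}
As in \cite{CFST26}, the algorithm rounds a linear program. The difficulty lies
in showing that this program has a cheap solution. For that, the promised
embedding of the non-outliers $S$ must be extended to the outliers
$K=X\setminus S$.

\begin{theorem}[Bi-Lipschitz extensions into HSTs]\label{thm:ext}
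Let $S\subseteq X$ and $k=|X\setminus S|$. Every probabilistic embedding of $S$
into HSTs has a probabilistic bi-Lipschitz extension to $X$, also into HSTs,
with expansion factor $O(\log k)$ and contraction factor $2$. A sample of the
former can be turned into a sample of the latter in polynomial time.
\end{theorem}

Chawla et al.\ prove this with contraction factor $4$. They intersect a
Calinescu--Karloff--Rabani partition \cite{CKR05} of $K$ with randomly shifted
distance bands around $S$, which gives an \emph{onion partition}. Each piece is
embedded, together with an anchor point in $S$, into its own random tree of
controlled diameter, and these trees are merged one at a time into the tree for
$S$. The analysis treats near and far pairs separately, and weighs the
probability that a pair is split against the cost of splitting it. The partition
and the trees each lose a factor of $\log k$, and the bands are there to keep
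these two losses from multiplying.

\paragraph*{Letting the tree choose the anchors.}
We reverse the order of these steps. We first sample \emph{one} tree $t$ on the
outliers and their nearest neighbors in $S$. We then anchor each outlier at the
point of $S$ closest to it \emph{in $t$}. If $x$ and $y$ receive different
anchors, the strong triangle inequality shows that each leg of the route from
$x$ through the two anchors to $y$ has length at most $t(x,y)$. This holds for
every outcome of $t$, so the logarithm is paid only once, in $\E\,t(x,y)$. The
onion partition, its separation bound, the diameter control and the sequence of
merges are all replaced by Observation~\ref{obs:retract} and
formula~\eqref{eq:rho}.

\subsection{Related work}

Outlier embeddings were introduced by Sidiropoulos, Wang and Wang \cite{SWW17};
see Fan \cite{Fan26} for recent work on isometric embeddings into ultrametrics.
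The route from an extension theorem to an outlier algorithm, through a
relaxation with outlier variables, is due to Chawla and Sheridan \cite{CS24}. So
is the use of the outliers' nearest neighbors as candidate anchors. Chawla et
al.\ \cite{CFST26} carried this route over to HSTs using the linear program of
Munagala, Sankar and Taylor \cite{MST23}, which is rounded by the method of
Kleinberg and Tardos \cite{KT02}. Krauthgamer and Roughgarden \cite{KR11} had
used such programs at a single scale. Section~\ref{sec:lp} follows
\cite{CFST26,MST23} in a compact notation and claims no new idea.

The ingredients of our extension also have precedents. It is well known that
ultrametrics retract onto their subsets; see \cite[Theorem 2.9]{BDHM} and
\cite[Lemma 5.1]{BK23}. Englert et al.\ \cite{EGKRTT14}, building on Gupta,
Nagarajan and Ravi \cite{GNR10}, obtain a random retraction (a $0$-extension)
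from a random tree. Routing through a nearest neighbor is standard in Ramsey and
terminal embeddings \cite{MN07,EFN17}. The maximum in \eqref{eq:rho} is the
distance that the HST merge of \cite{CFST26} produces. Our contribution is to
take the anchors and the distances among outliers from the same tree.

Like \cite{CFST26}, we use the tree embedding of Fakcharoenphol, Rao and Talwar
\cite{FRT04} and the rounding analysis of \cite{MST23}. We include proofs of
both, so the only external tool is linear programming.

\section{Definitions and results}

\subsubsection*{Ultrametrics and HSTs}

Throughout, $(X,d)$ has $n\ge2$ points and diameter $\Delta$. As in
\cite{CFST26}, it is scaled so that distinct points are at distance at least
$1$. We fix an order on $X$ for breaking ties. We write $H_m=\sum_{j\le m}1/j$,
and read $\log k$ as $\max\{1,\log k\}$ in asymptotic bounds.

A metric $u$ is an \emph{ultrametric} if $u(x,y)\le\max\{u(x,z),u(z,y)\}$ for
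all $x,y,z$. Equivalently, the largest side length of every triangle occurs at
least twice. An \emph{HST metric} is an ultrametric whose nonzero values lie in
$\{1,2,4,\dots\}$. These are the leaf metrics of the $2$-HSTs of \cite{CFST26}:
the tree nodes labeled $2^i$ correspond to the closed balls of radius $2^i$.

\subsubsection*{Embeddings, extensions and outliers}

We identify an embedding with the metric it induces on its domain.

\begin{definition}[Probabilistic embedding]
A \emph{probabilistic embedding} of $S\subseteq X$ is a random ultrametric $u$
on $S$. It is \emph{into HSTs} if $u$ is always an HST metric. It has
\emph{contraction} $a\ge1$, \emph{expansion} $b\ge1$ and \emph{distortion} $ab$
if for all $x,y\in S$,
\[
u(x,y)\ge d(x,y)/a\quad\text{always},\qquad\text{and}\qquad
\E\,u(x,y)\le b\,d(x,y).
\]
It is \emph{non-contracting} if $a=1$.
\end{definition}

A \emph{probabilistic bi-Lipschitz extension} of $u$ with expansion factor $L$
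and contraction factor $L'$ is a probabilistic embedding of $X$ with expansion
$Lb$ and contraction $L'a$ whose restriction to $S$ is distributed as $u$. A
\emph{probabilistic $(k,c)$-outlier embedding} is a probabilistic embedding of
$X\setminus K$ with distortion $c$, where $K$ is a fixed set of at most $k$
points.

\subsubsection*{Main results}

We prove Theorem~\ref{thm:ext} in Section~\ref{sec:ext} and
Theorem~\ref{thm:main} in Section~\ref{sec:lp}. The same proof gives the
weighted version from \cite{CFST26}.

\begin{corollary}[Weighted outliers]\label{cor:weighted}
Given weights $w\ge0$ on $X$, the set $X'$ in Theorem~\ref{thm:main} can instead
be chosen so that $w(X\setminus X')=O(\frac1\epsilon w(K)\log|K|)$ whenever
$X\setminus K$ embeds probabilistically into HSTs with distortion $c$.
\end{corollary}

Our extension accepts any auxiliary tree. In Section~\ref{sec:app} we use this
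freedom to remove the logarithm when $c$ is constant, which bears on the second
open question of \cite{CFST26}. That section is not needed for
Theorem~\ref{thm:main}.

\begin{theorem}[Fewer outliers for small distortion]\label{thm:small}
For $0<\epsilon\le1$, Theorem~\ref{thm:main} also holds with
$|X\setminus X'|=O(ck/\epsilon)$.
\end{theorem}

\section{A bi-Lipschitz extension from one tree}\label{sec:ext}

The extension has two components. The first is the standard random tree, whose
proof we recall in Appendix~\ref{app:frt}.

\begin{theorem}[FRT embedding \cite{FRT04}]\label{thm:frt}
Every $m$-point subset of $X$ has a non-contracting probabilistic embedding into
HSTs with expansion $12H_m$, which can be sampled in polynomial time.
\end{theorem}

The second is the nearest-point map of an ultrametric.

\begin{observation}[Nearest points in an ultrametric]\label{obs:retract}
Let $t$ be an ultrametric on $Z\subseteq X$ and let $\emptyset\ne N\subseteq Z$.
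For $x\in Z$, let $f(x)$ be the first of the $t$-nearest points to $x$ in $N$,
and let $h(x)=t(x,f(x))$. If $f(x)\ne f(y)$, then $h(x)$, $h(y)$ and
$t(f(x),f(y))$ are all at most $t(x,y)$.
\end{observation}

\begin{proof}
Suppose $t(x,y)<h(x)$. Then every $v\in N$ has $t(x,y)<t(x,v)$, and hence
$t(y,v)=t(x,v)$. This forces $f(y)=f(x)$, a contradiction. So $h(x)\le t(x,y)$,
and symmetrically $h(y)\le t(x,y)$. Finally,
$t(f(x),f(y))\le\max\{h(x),t(x,y),h(y)\}=t(x,y)$.
\end{proof}

\subsection*{Combining the components}

\begin{lemma}[Extension]\label{lem:ext}
Let $\emptyset\ne S\subseteq X$ and $K=X\setminus S$. Let $u$ be a probabilistic
embedding of $S$ with contraction $a$ and expansion $b$. Suppose that every set
of at most $2|K|$ points has a non-contracting probabilistic embedding with
expansion $D$. Then there is a probabilistic embedding $\rho$ of $X$ that equals
$u$ on $S$ and has contraction $2a$ and expansion $5bD$.
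\end{lemma}

\begin{proof}
Assume $K\ne\emptyset$. For each $x\in K$ fix a $d$-nearest point $s_x\in S$.
Let $N=\{s_x:x\in K\}$ and $Z=K\cup N$, so $|Z|\le2|K|$. Independently of $u$,
sample a non-contracting embedding $t$ of $Z$ with expansion $D$. Define $f$ and
$h$ on $Z$ as in Observation~\ref{obs:retract}. On $N$ we have $f(x)=x$ and
$h(x)=0$, and we use the same values on the rest of $S$. Call $f(x)$ the
\emph{anchor} of $x$. For $x\ne y$, set
\begin{equation}\label{eq:rho}
\rho(x,y)=
\begin{cases}
2\,t(x,y) & \text{if } f(x)=f(y),\\
\max\{2h(x),\ u(f(x),f(y)),\ 2h(y)\} & \text{if } f(x)\ne f(y).
\end{cases}
\end{equation}
Distinct points with the same anchor both lie in $Z$, so $\rho$ is well defined.
It equals $u$ on $S$.

\medskip\noindent\textbf{Ultrametric.}
We check that the largest side of a triangle on distinct points $x,y,z$ occurs
twice. If the three anchors agree, this is inherited from $t$. If they are all
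different, each term $2h(\cdot)$ appears in two sides, and so does the largest
$u$-term. If $f(x)=f(y)=v\ne f(z)$, the sides are
\[
2t(x,y),\qquad\max\{2t(x,v),\kappa\},\qquad\max\{2t(y,v),\kappa\},
\]
where $\kappa=\max\{u(v,f(z)),2h(z)\}$. The largest of these is either $\kappa$
or the largest side of the triangle $x,y,v$ under $2t$. In both cases it occurs
twice.

\medskip\noindent\textbf{Contraction.}
If $f(x)=f(y)$, then $\rho(x,y)\ge t(x,y)\ge d(x,y)$. Otherwise, the triangle
inequality for $d$ along $x,f(x),f(y),y$ gives
\[
d(x,y)\le h(x)+a\,u(f(x),f(y))+h(y)\le(1+a)\,\rho(x,y)\le2a\,\rho(x,y).
\]

\medskip\noindent\textbf{Expansion.}
Let $x,y\in Z$. We have
\[
\rho(x,y)\le2t(x,y)+u(f(x),f(y))\qquad\text{and}\qquad d(f(x),f(y))\le t(x,y).
\]
Both are trivial when $f(x)=f(y)$, and otherwise follow from
Observation~\ref{obs:retract} and $d\le t$. The anchors depend only on $t$,
which is independent of $u$. Averaging first over $u$ and then over $t$ gives
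\[
\E\,\rho(x,y)\le(2+b)\,\E\,t(x,y)\le3bD\,d(x,y).
\]
Pairs within $S$ have expansion $b$. This leaves pairs $x\in K$, $y\in S$. Here
$x,s_x\in Z$ and $d(x,s_x)\le d(x,y)$, so $d(s_x,y)\le2d(x,y)$ and
\[
\E\,\rho(x,y)\le\E\,\rho(x,s_x)+\E\,u(s_x,y)\le(3bD+2b)\,d(x,y)\le5bD\,d(x,y).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
If $S=\emptyset$, use Theorem~\ref{thm:frt}. Otherwise apply
Lemma~\ref{lem:ext}, taking $t$ from Theorem~\ref{thm:frt} with $D=12H_{2k}$.
When $u$ and $t$ are HST metrics, all values in \eqref{eq:rho} lie in
$\{1,2,4,\dots\}$, and they can be computed in polynomial time.
\end{proof}

\section{Outlier embeddings by LP rounding}\label{sec:lp}

Let $M=\{\frac12,1,2,4,\dots,2^{\lceil\log_2\Delta\rceil}\}$ be the set of
\emph{scales}. An \emph{assignment} gives each point $x$, at each scale $r$, a
center $\pi_r(x)\in X$ with $d(x,\pi_r(x))\le r$. At scale $\frac12$, every
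point is its own center.

\begin{observation}[Assignments give HSTs]\label{obs:tree}
For any assignment, setting $T(x,y)=4\max\{r\in M:\pi_r(x)\ne\pi_r(y)\}$ for
$x\ne y$ defines an HST metric with $T\ge d$. If the assignment is random, then
\[
\E\,T(x,y)\le4\sum_{r\in M}r\Pr[\pi_r(x)\ne\pi_r(y)].
\]
\end{observation}

\begin{proof}
A scale that separates $x$ from $y$ separates any $z$ from one of them, so $T$
is an ultrametric. Let $T(x,y)=4r$. Either $r$ is the top scale and
$d(x,y)\le r$, or $x$ and $y$ share a center at scale $2r$ and $d(x,y)\le4r$.
For the last claim, bound the maximum by a sum.
\end{proof}

A \emph{fractional assignment} $p$ gives each point $x$, at each scale $r$, a
probability vector $p^r_x\in\mathbb{R}^X$ supported on $\{z:d(x,z)\le r\}$. Let
\[
\ell_p(x,y)=\sum_{r\in M}r\,\|p^r_x-p^r_y\|_1.
\]
For a parameter $D\ge1$, consider the following program. Its variables are a
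fractional assignment $p$ and outlier variables $\delta_x\ge0$.
\begin{equation}\label{eq:lp}\tag{LP}
\min\sum_{x\in X}\delta_x\qquad\text{s.t.}\qquad
\ell_p(x,y)\le\bigl(8+40D(\delta_x+\delta_y)\bigr)\,c\,d(x,y)
\quad\text{for all }x\ne y.
\end{equation}
With one auxiliary variable per absolute value, this is a linear program of
polynomial size. It is always feasible, because the $\delta_x$ are unbounded.

\subsection{A cheap feasible solution}

\begin{lemma}[Feasibility]\label{lem:feasible}
Suppose that $X\setminus K$ has a probabilistic embedding with distortion $c$,
and that every set of at most $2|K|$ points has a non-contracting probabilistic
embedding with expansion $D$. Then \eqref{eq:lp} has a feasible solution in
which $\delta$ is the indicator vector of $K$.
\end{lemma}

\begin{proof}
We may assume $K\ne X$, since one point embeds with distortion $1$ and raising
$\delta$ preserves feasibility. Let the given embedding have contraction $a$ and
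expansion $b$, with $ab=c$. Take $\rho$ from Lemma~\ref{lem:ext} and let
$\sigma=2a\rho$, so that $\sigma\ge d$. Then $\E\,\sigma(x,y)$ is at most
$2c\,d(x,y)$ if $x,y\notin K$, and at most $10cD\,d(x,y)$ for all pairs.

Let $\pi_r(x)$ be the first point of the ball $\{z:\sigma(x,z)\le r\}$, and let
$p^r_x$ be its distribution. This is a fractional assignment because
$\sigma\ge d$. If $\sigma(x,y)\le r$, the balls around $x$ and $y$ coincide, so
$\|p^r_x-p^r_y\|_1\le2\Pr[\sigma(x,y)>r]$. Summing a geometric series gives
\[
\ell_p(x,y)\le2\,\E\sum_{r\in M:\ r<\sigma(x,y)}r\ \le\ 4\,\E\,\sigma(x,y),
\]
and the constraints follow.
\end{proof}

\subsection{Rounding}

\begin{lemma}[Rounding \cite{KT02,MST23}]\label{lem:round}
Given a fractional assignment $p$ and $\eta\in(0,1]$, one can sample an HST
metric $T\ge d$ with $\E\,T(x,y)\le4\ell_p(x,y)+\eta$ for all $x,y$, in time
polynomial in $n$ and $\log(\Delta/\eta)$.
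\end{lemma}

\begin{proof}
At each scale $r$, draw pairs $(z,\theta)\in X\times(0,1]$ independently and
uniformly. A draw \emph{hits} $x$ if $\theta\le p^r_x(z)$. This has probability
$1/n$ and implies $d(x,z)\le r$. Let $\pi_r(x)$ be the point $z$ of the first
draw that hits $x$. If the first $m=\lceil n\ln(32\Delta/\eta)\rceil$ draws all
miss $x$, let $\pi_r(x)=x$ instead.

If $\pi_r(x)\ne\pi_r(y)$, then either the first draw to hit $x$ or $y$ hits only
one of them, or one of them is missed $m$ times. Hence
\[
\Pr[\pi_r(x)\ne\pi_r(y)]
\le\frac{\sum_z|p^r_x(z)-p^r_y(z)|}{\sum_z\max\{p^r_x(z),p^r_y(z)\}}+2e^{-m/n}
\le\|p^r_x-p^r_y\|_1+\frac{\eta}{16\Delta}.
\]
Now apply Observation~\ref{obs:tree} and use $\sum_{r\in M}r\le4\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:weighted}]
The algorithm has two steps.
\begin{enumerate}
\item For $j=1,\dots,n$, solve \eqref{eq:lp} with $D=12H_{2j}$ and discard the
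points with $\delta_x>\epsilon/(640D)$. Keep the run that discards the fewest
points. Let $p$ be its fractional assignment and $X'$ its set of remaining
points.
\item Sample $T$ by Lemma~\ref{lem:round} with $\eta=\min\{1,\epsilon/2\}$, and
restrict it to $X'$.
\end{enumerate}
We always have $T\ge d$. Distinct $x,y\in X'$ satisfy
$40D(\delta_x+\delta_y)\le\epsilon/8$ and $c\,d(x,y)\ge1$, so
\[
\E\,T(x,y)\le4(8+\epsilon/8)\,c\,d(x,y)+\epsilon/2\le(32+\epsilon)\,c\,d(x,y).
\]
Let $K$ be the promised outlier set, and consider the run $j=\max\{1,|K|\}$. By
Theorem~\ref{thm:frt} and Lemma~\ref{lem:feasible}, its optimum is at most
$|K|$. It therefore discards at most
$640D|K|/\epsilon=O(\frac1\epsilon k\log k)$ points.

For the corollary, minimize $\sum_xw_x\delta_x$ and keep the run that discards
the least weight. The run $j=\max\{1,|K|\}$ then discards weight at most
$640D\,w(K)/\epsilon$.
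\end{proof}

\section{Application: fewer outliers for small distortion}\label{sec:app}

Here the auxiliary tree comes from the LP itself in place of
Theorem~\ref{thm:frt}. Outliers are chosen by the charging scheme that
Bar-Yehuda and Even \cite{BE81} used for vertex cover.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Start with $Y=X$ and with zero charge on every point. While $|Y|\ge2$, do the
following. Compute the least $\lambda$ such that some fractional assignment $p$
on $(Y,d)$ has $\ell_p\le\lambda d$. If $\lambda\le(8+\epsilon/8)c$, stop;
Lemma~\ref{lem:round} with $\eta=\epsilon/2$ then embeds $Y$ with distortion
$(32+\epsilon)c$. Otherwise, solve the dual linear program to obtain a
distribution $\mu$ on pairs of distinct points of $Y$ with
\begin{equation}\label{eq:dual}
\E_{\{x,y\}\sim\mu}\,\frac{\ell_p(x,y)}{d(x,y)}\ge\lambda
\qquad\text{for every fractional assignment $p$ on $Y$.}
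\end{equation}
Let $\mu_x$ be the probability that the pair contains $x$, so
$\sum_{x\in Y}\mu_x=2$. Raise the charge of each $x\in Y$ at rate $\mu_x$ until
some point of $Y$ has charge $1$, and delete one such point. The output $X'$ is
the final set $Y$, reached after at most $n$ rounds.

Let $K$ be the promised outlier set, and consider a round that deletes a point.
By Lemma~\ref{lem:round} with $\eta=1$, every subset of $Y$ has a
non-contracting embedding with expansion $4\lambda+1\le5\lambda$. Apply
Lemma~\ref{lem:feasible} to $Y$ and $K\cap Y$ with $D=5\lambda$, and substitute
the resulting $p$ into \eqref{eq:dual}. This gives
$\lambda\le8c+200c\lambda\sum_{x\in K\cap Y}\mu_x$. Since
$\lambda>(8+\epsilon/8)c$ and $\epsilon\le1$,
\[
\sum_{x\in K\cap Y}\mu_x\ge\frac{1-8c/\lambda}{200c}\ge\frac{\epsilon}{65\cdot200\,c}.
\]
So $K$ receives an $\Omega(\epsilon/c)$ fraction of all charge. No point
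receives more than $1$, so the total charge is $O(ck/\epsilon)$. Every deleted
point holds one unit of it.
\end{proof}

\section{Open questions}

\begin{itemize}
\item For constant $\epsilon$, Theorems~\ref{thm:main} and~\ref{thm:small}
together give $O(k\min\{c,\log k\})$ outliers. Can $O(k)$ outliers and
distortion $O(c)$ be achieved in polynomial time for every $c$?
\item Can the expansion $O(bD)$ in Lemma~\ref{lem:ext} be lowered to $O(b+D)$
while the contraction factor stays constant?
\end{itemize}

\appendix

\section{Deferred proof from Section~\ref{sec:ext}}\label{app:frt}

The following argument is that of \cite{FRT04}. It uses only
Observation~\ref{obs:tree}.

\begin{proof}[Proof of Theorem~\ref{thm:frt}]
Work within the given $m$-point subset. Choose a uniformly random order of its
points and, independently, $\beta=2^{-U}$ with $U$ uniform in $[0,1)$. Let
$\pi_r(x)$ be the earliest point within distance $\beta r$ of $x$, and let $T$
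be the HST metric of Observation~\ref{obs:tree}.

Fix $x\ne y$. List the points as $z_1,\dots,z_m$ in nondecreasing order of
$d_j=\min\{d(z_j,x),d(z_j,y)\}$, and let $I_j=[d_j,\,d_j+d(x,y))$. Suppose
$\pi_r(x)\ne\pi_r(y)$, and let $z_j$ be the earliest point within $\beta r$ of
$x$ or $y$. It is not within $\beta r$ of both, so $\beta r\in I_j$. It also
precedes $z_1,\dots,z_{j-1}$. For fixed $j$, the latter event has probability
$1/j$ and is independent of $\beta$. Therefore
\[
\E\,T(x,y)\le4\sum_{j=1}^m\frac1j\sum_{r\in M}r\Pr[\beta r\in I_j].
\]
The variable $\beta r$ has density $1/(s\ln2)\le3/r$ at $s\in(r/2,r]$, and these
intervals are disjoint for distinct $r\in M$. So the inner sum is at most
$3|I_j|=3d(x,y)$, and $\E\,T(x,y)\le12H_m\,d(x,y)$.
\end{proof}

\end{document}
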